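\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\bbO}{\boldsymbol{\Omega}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\AnMnd}{\mathrm{AnMnd}}
\newcommand{\CMnd}{\mathrm{CartMnd}}
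\newcommand{\PSeg}{\mathcal{P}_{\mathrm{Seg}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator*{\colim}{colim}

\title{$\infty$-Operads as Monads Preserving a Single Shape of Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gepner, Haugseng and Kock identified dendroidal Segal spaces with the cartesian monads, on slices of the $\infty$-category of spaces, that preserve sifted colimits and all weakly contractible limits. We show that a single shape of limits is enough, for instance totalizations or sequential limits, and we determine exactly which shapes will do: those that are not cohomologically finite. We also prove that preservation of geometric realizations and totalizations alone is enough if and only if there is no measurable cardinal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

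An algebraic theory comes from an operad when its equations neither duplicate nor discard variables. Joyal~\cite{Joyal} related this syntactic condition to exactness properties of the free-algebra functor: the endofunctors of sets given by power series
\[ X \longmapsto \coprod_n \mathcal{O}(n)\times_{\Sigma_n} X^{n} \]
are those that preserve filtered colimits and weakly preserve wide pullbacks.

The homotopical counterpart is due to Gepner, Haugseng and Kock~\cite{GHK}. Let $\cS$ be the $\infty$-category of spaces. A functor $\cS_{/I}\to\cS_{/J}$ is \emph{analytic} if it preserves sifted colimits and weakly contractible limits. A monad on $\cS_{/I}$ is \emph{cartesian} if the naturality squares of its unit and multiplication are pullbacks; note that this places no explicit condition on the endofunctor. It is \emph{analytic} if it is cartesian and its endofunctor is analytic. The free monads on trees span a copy of the dendroidal category $\bbO$ in the $\infty$-category $\AnMnd$ of analytic monads. The main result of~\cite{GHK}, Theorem~5.3.4 there, says that the restricted Yoneda functor is an equivalence
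\begin{equation}\label{eq:GHK}
N\colon \AnMnd \xrightarrow{\ \sim\ } \PSeg(\bbO)
\end{equation}
onto dendroidal Segal spaces, that is, onto $\infty$-operads with a chosen space of colours.

Read as a recognition principle, this theorem asks for a great deal: the monad must preserve pullbacks as well as cofiltered limits of every size. In this paper we determine how much of that hypothesis is needed. One instance of the answer is:
\begin{center}
\emph{$\infty$-operads are the cartesian monads that preserve\\ sifted colimits and totalizations.}
\end{center}
Totalizations may be replaced by sequential limits, or by many other shapes. In particular, preservation of pullbacks becomes a conclusion instead of an assumption.

Nothing of the kind holds over sets. Two copies of $X\times X$ glued along the diagonal define an endofunctor of sets that preserves sifted colimits, cofiltered limits and totalizations. It turns $n$ elements into $2n^2-n$ elements, so it is not a power series.

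The reason that spaces behave differently is arithmetic. Suppose $A\colon\cS\to\cS$ preserves the point and geometric realizations. If $X$ and $Y$ are simply connected Eilenberg--Mac~Lane spaces for vector spaces of different characteristics, then $A(X\times Y)\to A(X)\times A(Y)$ is an equivalence, because homology with field coefficients sees at most one of the two factors. Every non-empty set is a retract of a totalization of such spaces, in whichever characteristic we choose. So if $A$ also preserves totalizations, it has to preserve products.

\subsection{Overview of Results}

\subsubsection*{Limits}
We call a small $\infty$-category $\cK$ \emph{cohomologically finite} if the functors $H^n(\cK;-)$ on diagrams of abelian groups vanish for large $n$ and preserve countable direct sums for all $n$. The shape of a pullback is cohomologically finite. The categories $\simp$ and $\NN^{\op}$ are not. Our main result is Theorem~\ref{thm:main}:

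\begin{thm*}
For a class $\bK$ of small weakly contractible $\infty$-categories, the following are equivalent:
\begin{enumerate}[(i)]
\item Some member of $\bK$ is not cohomologically finite.
\item Every functor $\cS_{/I}\to\cS_{/J}$ that preserves sifted colimits and $\bK$-limits is analytic.
\item The functor $N$ is an equivalence from the $\infty$-category of cartesian monads that preserve sifted colimits and $\bK$-limits to $\PSeg(\bbO)$.
\end{enumerate}
\end{thm*}

The equivalence \eqref{eq:GHK} is statement (iii) for the largest possible class $\bK$. We use it as an input; the work here lies in proving that (i) and (ii) are equivalent.

\subsubsection*{Colimits}
On these $\infty$-categories, preserving sifted colimits amounts to preserving geometric realizations and filtered colimits. The former cannot be dropped. Dropping the latter would leave a self-dual condition, and whether that is allowed is a question of set theory (Theorem~\ref{thm:measurable}):

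\begin{thm*}
The functor $N$ is an equivalence from the $\infty$-category of cartesian monads that preserve geometric realizations and totalizations to $\PSeg(\bbO)$ if and only if there is no measurable cardinal. The same holds with sequential limits in place of totalizations. With cofiltered limits in their place, $N$ is an equivalence unconditionally.
\end{thm*}

No accessibility is assumed here.

\subsubsection*{One Colour}
For monads on $\cS$ itself, the cartesian multiplication can do most of the work of the limit hypothesis (Theorem~\ref{thm:one}):

\begin{thm*}
A cartesian monad $T$ on $\cS$ that preserves sifted colimits is analytic if and only if the fibres of $T(X)\to T(*)$ are finite sets for every finite set $X$, and $T$ preserves the single pullback $\emptyset=\{0\}\times_{\{0,1\}}\{1\}$.
\end{thm*}

\subsubsection*{Outline}
In \S\ref{sec:coh} we collect facts on the cohomology of limit shapes. In \S\ref{sec:prod} we prove that products are preserved automatically, by the argument above when $\cK$ has higher cohomology in two characteristics, and by two further arguments when only one characteristic is available. In \S\ref{sec:arity} we pass from products to pullbacks and then to finite arities. The recognition theorem for functors and the counterexamples that make it sharp are in \S\ref{sec:fun}. Monads are treated in \S\ref{sec:mnd}.

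\subsection{Related Work}

\subsubsection*{Analytic Functors and Monads}
Joyal's theorem has been extended by Ad\'amek--Velebil~\cite{AV} and Fiore~\cite{Fiore}, whose characterizations include a weak form of pullback preservation. Haugseng~\cite{Haugseng} compared analytic monads directly with Lurie's $\infty$-operads, sending an $\infty$-operad to the monad for its algebras in spaces. By his theorem, our criteria recognize precisely these free-algebra monads. Chu and Haugseng~\cite{CH} described polynomial monads on presheaf $\infty$-categories by Segal conditions. Both \cite{Haugseng} and \cite{CH} keep the hypothesis that all weakly contractible limits are preserved. The related question of which limits commute with the colimits of a given shape is studied in \cite{BJLS,Du}.

\subsubsection*{Sources of the Methods}
Trnkov\'a~\cite{Trnkova} and Blass~\cite{Blass} showed that non-trivial exact endofunctors of sets exist if and only if there is a measurable cardinal. Lemma~\ref{lem:bounded} and our use of ultrafilters and ultrapowers adapt ideas from that theory. For finite sets, Lemma~\ref{lem:discrete} is a theorem of Antieau~\cite{Antieau}, which he proves by comparing two primes. The connectivity estimate for cross-effects in Proposition~\ref{prop:finitecd} is of a kind that goes back to Dold and Puppe~\cite{DP}, and Proposition~\ref{prop:infinitecd} is in the spirit of Chase's argument on maps from products to sums~\cite{Chase}. Cohomological finiteness is a countable variant of the condition $FP$ for groups (see~\cite{Brown}), and Proposition~\ref{prop:field} is related to Laudal's work on categories of cohomological dimension zero~\cite{Laudal}.

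\subsection{Conventions}
Throughout, $\cK$ is a small weakly contractible $\infty$-category. This loses nothing, since constant functors are analytic, and only weakly contractible shapes of limits are preserved by all of them. We shorten ``geometric realization'' to \emph{realization}. The \emph{prime fields} are $\QQ$ and the $\FF_p$. Measurable cardinals are understood to be small; there is none precisely when every countably complete ultrafilter on a small set is principal \cite[Chapter 10]{Jech}.

A pointed space is \emph{$c$-connective} if $\pi_i$ vanishes for $i<c$. A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, at all base points. We use the following standard facts.

\begin{enumerate}[(F1)]
\item The limit of a constant $\cK$-diagram is its value. The forgetful functors $\cS_{/X}\to\cS$ preserve and reflect colimits and weakly contractible limits \cite[Lemma 2.2.7]{GHK}.
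\item If a map of simplicial spaces is $(n-j)$-connected in each degree $j\le n$, then its realization is $n$-connected, by the skeletal filtration. Thus a pointed simplicial space has $n$-connective realization if it is contractible in degrees $<n$. It has $(c+1)$-connective realization if it is contractible in degree $0$ and $c$-connective in all degrees.
\item Realization commutes with taking the fibre of a map of pointed simplicial spaces whose target is connected in each degree \cite[Theorem B.4]{BF}.
\end{enumerate}

\section{Cohomology of Limit Shapes}\label{sec:coh}

\subsection{Cohomological Finiteness}

Write $B^nV$ for the Eilenberg--Mac~Lane space of an abelian group $V$ in degree $n$. For a $\cK$-diagram $M$ of abelian groups, let $H^n(\cK;M)$ be $\pi_{-n}$ of the limit of $M$ in the derived $\infty$-category $\mathcal{D}(\ZZ)$. Then
\[ \pi_i\lim_{\cK}B^nM\cong H^{n-i}(\cK;M). \]

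\begin{defn}
Let $\cd\cK$ be the supremum of the $n$ for which $H^n(\cK;M)\neq0$ for some $M$. For a prime field $k$, define $\cd_k\cK$ in the same way using diagrams of $k$-vector spaces. We say that $\cK$ is \emph{cohomologically finite} if $\cd\cK<\infty$ and each $H^n(\cK;-)$ preserves countable direct sums.
\end{defn}

\begin{examples}\label{ex:shapes}\
\begin{enumerate}[(i)]
\item The shapes of finite limits are cohomologically finite.
\item The groups $H^n(\simp;M)$ are the cohomology groups of the cosimplicial abelian group $M$. Hence $\cd_k\simp=\infty$ for all $k$.
\item We have $\cd_k\NN^{\op}=1$ for all $k$, since the tower $n\mapsto\bigoplus_{m\geq n}k$ has non-zero $\lim^1$. The tower of projections $n\mapsto\ZZ^n$ shows that $H^0$ does not preserve countable sums, so $\NN^{\op}$ is not cohomologically finite.
\item For a group $G$, the cone $(BG)^{\triangleright}$ is weakly contractible. The cohomology of a diagram that vanishes at the cone point is group cohomology. Hence $\cd\,(BG)^{\triangleright}=\infty$ if $G$ is finite and non-trivial.
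\end{enumerate}
\end{examples}

Higher cohomology lets us lower connectivity by taking limits, and cohomological dimension bounds how far it can drop.

\begin{lemma}\label{lem:retract}
Suppose $r\geq1$ and $H^r(\cK;-)$ is non-zero on diagrams of $k$-vector spaces.
\begin{enumerate}[(i)]
\item For every $k$-vector space $V$ and $m\geq0$, there is a diagram $M$ of $k$-vector spaces such that $B^mV$ is a pointed retract of $\lim_\cK B^{m+r}M$.
\item There is a $\cK$-diagram of non-empty spaces with empty limit.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $H^r$ preserves products, so we can choose $M$ with $V$ a summand of $H^r(\cK;M)$. Complexes over a field split, so $\Sigma^{-r}V$ is a retract of the limit of $M$ in $\mathcal{D}(k)$. Applying $\Omega^\infty\Sigma^{m+r}$ gives (i).

For (ii), represent a non-zero class by a map of diagrams $*\to B^rM$, and form its fibre product with the base point. This diagram has non-empty values because $r\ge1$. Its limit is the space of null-homotopies of the class, which is empty.
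\end{proof}

\begin{lemma}\label{lem:loss}
Let $d\geq 0$ and $c\geq d+2$. Let $Z$ be a $\cK$-diagram of pointed $c$-connective spaces with $H^i(\cK;\pi_jZ)=0$ for all $i>d$ and all $j$. Then $\lim_\cK Z$ is $(c-d)$-connective.
\end{lemma}

\begin{proof}
The space $\lim_\cK Z$ is the limit of the tower $j\mapsto\lim_\cK\tau_{\leq j}Z$, whose stage $c-1$ is contractible. The fibre at stage $j$ is $\lim_\cK B^j\pi_jZ$, which is $(j-d)$-connective. So every stage is $(c-d)$-connective, and each homotopy group is eventually constant along the tower. Now apply the Milnor sequence.
\end{proof}

\subsection{Passing to a Field}

Our arguments need higher cohomology over a field, whereas cohomological finiteness is defined over $\ZZ$. The following result bridges the two.

\begin{propn}\label{prop:field}
If $\cK$ is not cohomologically finite, then $\cd_k\cK\geq1$ for some prime field $k$.
\end{propn}

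\begin{proof}
Assume $\cd_k\cK=0$ for all prime fields $k$. For $c\in\cK$ let $P_c\in\Fun(\cK,\mathcal{D}(\ZZ))$ be the singular chains on $\Map(c,-)$. It corepresents evaluation at $c$, and $\pi_0P_c$ is projective in the abelian category of $\cK$-diagrams of abelian groups. In that category, $\mathrm{Ext}^1(\ZZ,M)=H^1(\cK;M)$. We will show that the constant diagram $\ZZ$ is a retract of some $P_c$. Then $\lim_\cK$ is a retract of evaluation at $c$ on $\Fun(\cK,\mathcal{D}(\ZZ))$, so $\cK$ is cohomologically finite.

Since $\cd_\QQ\cK=0$, the augmentation $\bigoplus_c\pi_0P_c\otimes\QQ\to\QQ$ has a section. Some component $\mu\colon\QQ\to\pi_0P_c\otimes\QQ$ of this section has non-zero augmentation, which is a scalar as $\cK$ is connected. Every object therefore receives a map from $c$, and the value of $\mu$ there is the image of its value at $c$. Clearing the denominators at $c$, we obtain maps $\ZZ\to\pi_0P_c\to\ZZ$ whose composite is a non-zero integer. This integer annihilates $H^1(\cK;M)$ for every $M$.

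On the other hand, multiplication by a prime $p$ factors as $M\twoheadrightarrow pM\hookrightarrow M$. Both maps are surjective on $H^1$, since $\cd_{\FF_p}\cK=0$. So $H^1(\cK;M)$ is divisible, and hence zero.

It follows that the surjection $\pi_0P_c\to\ZZ$ splits. The resulting idempotent lifts to a homotopy idempotent of $P_c$, because $\pi_0\mathrm{End}(P_c)=\mathrm{End}(\pi_0P_c)$. Its telescope is a retract $Q$ of $P_c$ with $\pi_0Q=\ZZ$. Let $Q'$ be the fibre of $Q\to\ZZ$, which is $1$-connective.

Fix a prime field $k$. Lemma~\ref{lem:loss}, applied with $d=0$ to $\Omega^\infty\Sigma^2(Q'\otimes k)$, gives $\pi_{-1}\lim_\cK(Q'\otimes k)=0$. Hence $Q\otimes k\to k$ has a $k$-linear section, and $Q'\otimes k$ is a retract of $P_c\otimes k$. But every $k$-linear map from $P_c\otimes k$ to a $1$-connective diagram is null. Thus $Q'\otimes k\simeq0$ for all prime fields $k$, so $Q'\simeq0$.
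\end{proof}

\section{Preservation of Products}\label{sec:prod}

\subsection{Functors on Families}\label{subsec:fam}

Fix a set $\Lambda$. We call the objects of $\cS^\Lambda\simeq\cS_{/\Lambda}$ \emph{families}, and say that a family is \emph{inhabited} if all its components are non-empty. Constructions on spaces and abelian groups, and Lemma~\ref{lem:retract}, are applied to families componentwise.

Throughout \S\ref{sec:prod} and \S\ref{sec:arity},
\[ A\colon\cS^\Lambda\to\cS \]
is a functor that preserves the terminal object, realizations, and $\cK$-limits. The goal of this section is the following result.

\begin{thm}\label{thm:prod}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\cd_k\cK\geq1$ for two different prime fields $k$.
\item $\cd_k\cK\geq1$ for some prime field $k$, and $A$ preserves filtered colimits.
\end{enumerate}
Then $A$ preserves finite products.
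\end{thm}

Write $\theta(X,Y)\colon A(X\times Y)\to A(X)\times A(Y)$ for the comparison map. We first reduce to highly connected families.

\begin{lemma}\label{lem:descend}
Let $k,k'$ be prime fields, possibly equal, with $\cd_k\cK\geq1$ and $\cd_{k'}\cK\geq1$. Suppose $\theta(B^mV,B^nW)$ is an equivalence for all $m,n\geq5$, all families $V$ of $k$-vector spaces, and all families $W$ of $k'$-vector spaces. Then $A$ preserves finite products.
\end{lemma}

\begin{proof}
For fixed $Y$, the class of $X$ for which $\theta(X,Y)$ is an equivalence is closed under retracts, realizations and $\cK$-limits, the last by (F1). We claim that if it contains all $B^mV$ with $m\geq5$, then it contains every family.

By Lemma~\ref{lem:retract}(i) and descending induction, it contains $B^mV$ for all $m\geq0$. Taking retracts for $m=0$, it contains all inhabited families of sets. Taking realizations, it contains all inhabited families. Finally, every family is a $\cK$-limit of inhabited ones: use a constant diagram for each non-empty component, and Lemma~\ref{lem:retract}(ii) for each empty one.

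Apply the claim first for $Y=B^nW$ with $n\geq5$, and then in the second variable for arbitrary $X$.
\end{proof}

We record some notation for Eilenberg--Mac~Lane families. The family $B^mV$ is the realization of $V[m]_\bullet:=V\otimes\widetilde{\ZZ}[\Delta^m/\partial\Delta^m]$. This is a finite power of $V$ in each degree, and zero in degrees $<m$. By (F2), the space $A(B^mV\times B^nW)$ is $\min(m,n)$-connective.

For pointed families $X,Y$, let $\cre(X,Y)$ be the fibre of $\theta(X,Y)$. Suppose $X=B^mV$ and $Y=B^nW$ with $m,n\geq2$. The inclusions of the two factors then split $\theta(X,Y)$ on homotopy groups. So $\pi_i\cre(X,Y)$ is the kernel of $\pi_i\theta(X,Y)$, and is a direct summand of $\pi_iA(X\times Y)$. In particular $\cre(X,Y)$ is $\min(m,n)$-connective. It is contractible precisely when $\theta(X,Y)$ is an equivalence.

\subsection{Two Characteristics}

\begin{lemma}\label{lem:homology}
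Let $k\neq\ell$ be prime fields, $W$ a family of $k$-vector spaces, and $n\geq1$. For every family $X$, the projection $A(X\times B^nW)\to A(X)$ is an isomorphism on $H_*(-;\ell)$.
\end{lemma}

\begin{proof}
Let $\Psi$ be any functor from finite-dimensional $k$-vector spaces to $\cS$. We claim that $|\Psi(k[n]_\bullet)|\to\Psi(0)$ is an $\ell$-homology isomorphism. Both sides preserve colimits in $\Psi$, and $\ell$-homology isomorphisms are closed under colimits, so we may assume that $\Psi$ is corepresented by some $k^d$. The map is then $B^n(k^d)\to*$, and $B^n(k^d)$ is $\ell$-acyclic.

Now take $\Psi(Q)=A(X\times(W\otimes_kQ))$ and use that $A$ preserves realizations.
\end{proof}

\begin{propn}\label{prop:two}
Let $V$ and $W$ be families of vector spaces over different prime fields $k$ and $k'$. Then $\theta(B^mV,B^nW)$ is an equivalence for $m,n\geq2$.
\end{propn}

\begin{proof}
Put $X=B^mV$ and $Y=B^nW$, and let $\ell$ be a prime field. If $\ell\neq k'$, then by Lemma~\ref{lem:homology} the projections from $A(X\times Y)$ and from $A(X)\times A(Y)$ to $A(X)$ are $\ell$-homology isomorphisms. Hence so is $\theta(X,Y)$. If $\ell\neq k$, project to $A(Y)$ instead. One of these cases always applies, so $\theta(X,Y)$ is an integral homology isomorphism between simply connected spaces.
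\end{proof}

\subsection{One Characteristic}

Now let $V$ and $W$ range over families of vector spaces over the same prime field $k$. In finite cohomological dimension, the point is that delooping both variables raises connectivity twice as fast as a single limit can lower it.

\begin{propn}\label{prop:finitecd}
If $d=\cd_k\cK$ satisfies $1\leq d<\infty$, then $\theta(B^mV,B^nW)$ is an equivalence for $m,n\geq5$.
\end{propn}

\begin{proof}
By Lemma~\ref{lem:homology}, the simply connected space $A(B^mV\times B^nW)$ is $\ell$-acyclic for all prime fields $\ell\neq k$. So the homotopy groups of $\cre(B^mV,B^nW)$ are rational vector spaces if $k=\QQ$, and $p$-primary torsion groups if $k=\FF_p$.

Define a functor $Z$ of two pointed families as follows. If $k=\QQ$, put $Z=\cre$. If $k=\FF_p$, let $Z$ be the fibre of the $p$-th power map $\Omega^2\cre\to\Omega^2\cre$. For $m,n\geq5$ the space $Z(B^mV,B^nW)$ is $2$-connective, and each of its homotopy groups is naturally an extension of two $k$-vector spaces. A $p$-primary torsion group on which $p$ acts injectively is zero, so it suffices to show that $Z(B^mV,B^nW)$ is contractible.

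Fix $m,n\geq5$, and suppose that $Z(B^mV,B^nW)$ is $c$-connective for all $V,W$, where $c\geq2$. We show that it is then $(c+d)$-connective for all $V,W$. By induction this finishes the proof.

The family $B^{m+1}V$ is the realization of the bar construction $[j]\mapsto B^m(V^j)$. By (F3), applied to each of the fibres and loop spaces in the definition of $Z$,
\[ Z(B^{m+1}V,B^nW)\simeq|Z(B^m(V^\bullet),B^nW)|. \]
The simplicial space on the right is contractible in degree $0$, so its realization is $(c+1)$-connective by (F2). Repeating this $d$ times in each variable shows that $Z(B^{m+d}V,B^{n+d}W)$ is $(c+2d)$-connective for all $V,W$.

The functor $Z$ preserves $\cK$-limits of pairs of pointed families, since $A$ preserves $\cK$-limits. So by Lemma~\ref{lem:retract}(i) with $r=d$, the space $Z(B^mV,B^nW)$ is a retract of
\[ \lim_\cK Z(B^{m+d}M,B^{n+d}M') \]
for suitable diagrams $M,M'$ of families of $k$-vector spaces. This limit is $(c+d)$-connective by Lemma~\ref{lem:loss}.
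\end{proof}

In infinite cohomological dimension we use instead that $A$ preserves certain infinite products.

\begin{lemma}\label{lem:tower}
Let $n_0<n_1<\cdots$, let $M_j$ be $\cK$-diagrams of families of abelian groups, and put $L_j=\lim_\cK B^{n_j}M_j$. For every family $Y$, the map
\[ A\Big(Y\times\prod_jL_j\Big)\longrightarrow\lim_sA\Big(Y\times\prod_{j<s}L_j\Big) \]
is an equivalence.
\end{lemma}

\begin{proof}
Since $A$ preserves $\cK$-limits, it suffices to prove this with $B^{n_j}M_j(c)$ in place of $L_j$, for each $c\in\cK$. Write $Y$ as the realization of a simplicial family of sets $Y_\bullet$. Simplicial groups are Kan complexes, so $Y\times\prod_jB^{n_j}M_j(c)$ is the realization of $Y_\bullet\times\prod_jM_j(c)[n_j]_\bullet$. Discarding the factors with $j\geq s$ is an isomorphism in degrees $<n_s$. By (F2), the map to the $s$-th stage of our tower is therefore $(n_s-1)$-connected. As $n_s\to\infty$, the map to the limit is an equivalence.
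\end{proof}

\begin{propn}\label{prop:infinitecd}
If $\cd_k\cK=\infty$ and $A$ preserves filtered colimits, then $\theta(B^mV,B^nW)$ is an equivalence for $m,n\geq2$.
\end{propn}

\begin{proof}
Put $X=B^mV$ and $Y=B^nW$. Let $Y'=\colim_sY^s$ be the weak product, where the transition maps insert the base point. By Lemma~\ref{lem:retract}(i) we can choose $L_j$ as in Lemma~\ref{lem:tower} so that $X$ is a retract of each $L_j$. Passing to retracts in that lemma gives
\[ A(X^\NN\times Y')\simeq\lim_sA(X^s\times Y'). \]

Let $x\in\pi_iA(X\times Y)$, with $i\geq2$, lie in the kernel of $\theta$. We must show that $x=0$. Writing $\iota_j$ for the inclusion of the $j$-th factor, put
\[ x_s=\sum_{j<s}(\iota_j\times\iota_j)_*x\in\pi_iA(X^s\times Y'). \]
These classes are compatible under the projections $X^{s+1}\to X^s$, since $x$ vanishes in $\pi_iA(Y)$. By the Milnor sequence they lift to a class $x_\infty\in\pi_iA(X^\NN\times Y')$. As $A$ preserves filtered colimits, $x_\infty$ comes from $\pi_iA(X^\NN\times Y^s)$ for some $s$.

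Project to the factors with index $s$ in both $X^\NN$ and $Y'$. This takes $x_\infty$ to $x$, as we see from $x_{s+1}$. But on $X^\NN\times Y^s$, where only indices $<s$ occur in the second variable, the projection factors through $X\times*$. So $x$ comes from $\pi_iA(X)$. It also vanishes under the retraction onto $\pi_iA(X)$, so $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The hypothesis of Lemma~\ref{lem:descend} holds by Proposition~\ref{prop:two} in case (a), and by Proposition~\ref{prop:finitecd} or~\ref{prop:infinitecd} in case (b).
\end{proof}

\section{Pullbacks and Arities}\label{sec:arity}

In this section $A$ is as in \S\ref{subsec:fam}, and we assume hypothesis (a) or (b) of Theorem~\ref{thm:prod}. Thus $A$ preserves finite products. We identify a space with the corresponding constant family, and write $2=\{0,1\}$.

\subsection{Preservation of Pullbacks}

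\begin{lemma}\label{lem:discrete}
The functor $A$ takes families of sets to sets.
\end{lemma}

\begin{proof}
Let $C$ be a family of Boolean rings. Then $A(C)$ is a group object under addition, so all its components are equivalent to that of $0$. Multiplication gives a pointed map $\nu\colon A(C)\times A(C)\to A(C)$ that is null on both axes and is the identity on the diagonal. For $x\in\pi_i(A(C),0)$ with $i\geq1$ we get
\[ x=\nu_*(x,x)=\nu_*(x,0)+\nu_*(0,x)=0. \]
So $A(C)$ is a set. Every inhabited family of sets is a retract of such a $C$.

A general family of sets is the product of an inhabited one and a subterminal family $U$. The space $A(U)$ is empty or contractible, since its diagonal is an equivalence.
\end{proof}

\begin{lemma}\label{lem:eq}
The functor $A$ preserves equalizers of families of sets.
\end{lemma}

\begin{proof}
For a family of sets $Z$, define $\gamma\colon2\times Z\times Z\to Z$ by $\gamma(1,z,z')=z$ and $\gamma(0,z,z')=z'$. Since $A$ preserves products, $A(\gamma)(1,z,z')=z$ for all $z,z'\in A(Z)$. Here $1\in A(2)$ is the image of the point $1$.

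Let $i\colon E\to X$ be the equalizer of $f,g\colon X\to Y$. Let $\chi\colon X\to2$ be the characteristic function of $E$, and let $U$ be the subterminal family that is non-empty exactly where $E$ is. Choose a map $e\colon U\to E$. Let $\rho\colon X\times U\to E$ be the retraction given by $e$ outside $E$.

If $A(U)$ is empty, then so is $A(E)$. Otherwise $A(X\times U)\cong A(X)$, and $A(\rho)$ is left inverse to $A(i)$. In both cases $A(i)$ is injective.

Suppose $a\in A(X)$ satisfies $A(f)(a)=A(g)(a)$. Then $A(f,g)(a)=A(f,f)(a)$ in $A(Y\times Y)$. Applying the characteristic function of the diagonal gives $A(\chi)(a)=1$.

We claim that $A(U)$ is a point. Let $Z$ be an inhabited family of sets that is a point wherever $E$ is non-empty. In the remaining components $\chi$ vanishes, so $\gamma\circ(\chi\times\id)\colon X\times Z\times Z\to Z$ is the last projection. Hence $z=A(\gamma)(A(\chi)(a),z,z')=z'$ for all $z,z'\in A(Z)$. So $A(Z)$, being non-empty, is a point. By taking realizations, the same holds for inhabited families of spaces that are a point wherever $E$ is non-empty. By Lemma~\ref{lem:retract}(ii), $U$ is a $\cK$-limit of such families, which proves the claim.

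We may therefore regard $a$ as an element of $A(X\times U)$. On $X\times U$ we have $i\rho=\gamma\circ(\chi,\id,ie)$, so $A(i\rho)(a)=a$. Thus $a$ lies in the image of $A(i)$.
\end{proof}

\begin{propn}\label{prop:lex}
The functor $A$ preserves finite limits, and there is a natural bijection $\pi_0A(X)\cong A(\pi_0X)$.
\end{propn}

\begin{proof}
On families of sets, $A$ preserves finite limits by the preceding lemmas. It also preserves surjections, since these split. Applied degreewise, it therefore takes Kan fibrations of simplicial families of sets to Kan fibrations, and preserves strict pullbacks along them. Every pullback square of families is the realization of such a strict pullback, and conversely these realize to pullbacks. As $A$ preserves realizations, it preserves pullbacks.

For the second claim, write $X=|X_\bullet|$ with $X_\bullet$ a family of Kan complexes. Then $X_0\to\pi_0X$ and $X_1\to X_0\times_{\pi_0X}X_0$ are surjective. This remains true after applying $A$, so $A(\pi_0X)=\pi_0|A(X_\bullet)|$.
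\end{proof}

\subsection{Finiteness of Arities}

The set $R=A(2)$ is a Boolean algebra. If $A$ were a product of $n$ evaluation functors it would have $n$ atoms, so we want to show that it is finite.

View a family of sets $X$ as a set over $\Lambda$. For $a\in A(X)$ and a subset $Y\subseteq X$ with characteristic function $\chi_Y$, put
\[ [a\in Y]:=A(\chi_Y)(a)\in R. \]
Since $A$ preserves finite limits, $Y\mapsto[a\in Y]$ is a Boolean homomorphism, and $[a\in Y]=1$ if and only if $a$ lies in $A(Y)\subseteq A(X)$. Moreover $[A(f)(a)\in Y']=[a\in f^{-1}Y']$ for $f\colon X\to X'$ and $Y'\subseteq X'$.

\begin{lemma}\label{lem:bounded}
Every element of $A(\NN)$ lies in $A(\{0,\dots,m\})$ for some $m$.
\end{lemma}

\begin{proof}
Call such elements bounded. Let $L_\bullet$ be the one-dimensional simplicial set with vertex set $\NN$ and one edge $n\to n+1$ for each $n$. It is contractible, so the simplicial set $A(L_\bullet)$ is connected. If one endpoint of an edge of $L_\bullet$ is at most $m$, then the other is at most $m+1$. By the properties of $[a\in Y]$, an edge of $A(L_\bullet)$ with one bounded endpoint therefore has two. Since the vertex $0$ is bounded, all vertices are.
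\end{proof}

\begin{propn}\label{prop:finite}
If $\cK$ is not cohomologically finite, then $R$ is finite.
\end{propn}

\begin{proof}
Only constant families occur in this proof. As $A(*)\simeq*$, there is a natural map $X\to A(X)$, which we write as $x\mapsto\bar x$. For a pointed space $X$, consider the map $2\times X\to X$ that is the identity on $\{1\}\times X$ and constant on $\{0\}\times X$. For each $r\in R$ it yields an endomorphism $x\mapsto r\cdot x$ of $A(X)$, natural in $X$. For $X=2$, pointed at $0$, this is the meet with $r$. If $M$ is an abelian group, then so is $A(M)$, both kinds of maps are additive, and we have $r\cdot(r'\cdot x)=(r\wedge r')\cdot x$ and $0\cdot x=0$.

Suppose $R$ is infinite, and choose pairwise disjoint non-zero elements $r_0,r_1,\ldots$ of $R$. We will find an abelian group $H$, distinct non-zero elements $h_j\in H$, and $a\in A(H)$ such that
\begin{equation}\label{eq:patch}
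r_j\cdot a=r_j\cdot\bar h_j\quad\text{for all }j.
\end{equation}
Applying the characteristic function of $\{h_j\}$ to \eqref{eq:patch} gives $[a\in\{h_j\}]\geq r_j\neq0$. For any $\varphi\colon H\to\NN$ with $\varphi(h_j)=j$, the element $A(\varphi)(a)$ then contradicts Lemma~\ref{lem:bounded}.

\emph{Case 1: $\cd\cK=\infty$.} Choose $n_0<n_1<\cdots$ and non-zero classes $g_j\in H_j=H^{n_j}(\cK;M_j)$, and put $H=\prod_jH_j$. Lemma~\ref{lem:tower} with $Y=*$ and Proposition~\ref{prop:lex} show that $A(H)\to\prod_jA(H_j)$ is a bijection. Let $a$ have components $r_j\cdot\bar g_j$. Let $h_j$ have $g_j$ in position $j$ and zero elsewhere. Then \eqref{eq:patch} holds in each component.

\emph{Case 2: some $H^n(\cK;-)$ does not preserve countable sums.} For any diagram $M$ of abelian groups we have $A(B^nM)\simeq|A(M[n]_\bullet)|\simeq B^nA(M)$. Taking $\cK$-limits and then $\pi_0$ gives a bijection
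\begin{equation}\label{eq:AH}
A(H^n(\cK;M))\cong H^n(\cK;A(M)).
\end{equation}
It is built from comparison maps that are natural in the functor $A$. It is therefore compatible with the natural transformations $x\mapsto r\cdot x$ and $x\mapsto\bar x$.

The map $\bigoplus_mH^n(\cK;M_m)\to H^n(\cK;\bigoplus_mM_m)$ is always injective. So there are $M=\bigoplus_{m\geq0}M_m$ and $\xi\in H^n(\cK;M)$ such that $\xi$ does not come from a finite partial sum. If $q_j\colon M\to M$ is the projection onto $\bigoplus_{m\geq j}M_m$, then $q_j\xi\neq0$ for all $j$. Put $M'=\bigoplus_{j\geq0}M$, with inclusions $\iota_j$. The classes $h_j=\iota_jq_j\xi$ in $H=H^n(\cK;M')$ are distinct and non-zero. Define a homomorphism of diagrams
\[ \psi\colon M\to A(M'),\qquad\psi(x)=\sum_jr_j\cdot\overline{\iota_jq_jx}, \]
noting that the sum is finite for each $x$. Let $a\in A(H)$ correspond to $\psi_*\xi$ under \eqref{eq:AH}. Since $r_j\cdot\psi(x)=r_j\cdot\overline{\iota_jq_jx}$, we obtain \eqref{eq:patch}.
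\end{proof}

\subsection{Corepresentability}

\begin{propn}\label{prop:corep}
Suppose $\cK$ is not cohomologically finite. Suppose also that $A$ preserves filtered colimits, or that $A$ preserves cofiltered limits, or that there is no measurable cardinal. Then $A\simeq\Map_{/\Lambda}(E,-)$ for a finite set $E$ over $\Lambda$.
\end{propn}

\begin{proof}
Let $E$ be the set of atoms of the finite Boolean algebra $R$. For a family of sets $X$, an element $a\in A(X)$, and $e\in E$, the collection
\[ u_e(a)=\{Y\subseteq X : e\leq[a\in Y]\} \]
is an ultrafilter on $X$. We claim that it is principal.

If $A$ preserves filtered colimits, then $a\in A(Y)$ for a finite $Y\subseteq X$, and the claim follows. If $A$ preserves cofiltered limits, then $a\in A(Y_0)$, where $Y_0$ is the intersection of all $Y$ with $a\in A(Y)$. By minimality, the homomorphism $[a\in-]$ is injective on subsets of $Y_0$, so $Y_0$ is finite and the claim follows again. Finally, Lemma~\ref{lem:bounded} shows that every countable partition of $X$ has a part in $u_e(a)$. So $u_e(a)$ is countably complete, and hence principal if there is no measurable cardinal.

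Let $\varepsilon_a(e)\in X$ generate $u_e(a)$. Then $\varepsilon_{A(f)(a)}=f\circ\varepsilon_a$. The terminal family gives a map $E\to\Lambda$, and we obtain a natural map
\[ \varepsilon\colon A(X)\to\Map_{/\Lambda}(E,X). \]
By construction, $a\in A(Y)$ if and only if $Y$ contains the image of $\varepsilon_a$.

If $\varepsilon_a=\varepsilon_b$, then $\varepsilon_{(a,b)}$ lands in the diagonal of $X\times_\Lambda X$, so $a=b$. Thus $\varepsilon$ is injective.

Now let $a\in A(2^E)=R^E$ be the element whose $e$-th coordinate is $e$. The $e$-th coordinate of $\varepsilon_a(e')$ is $1$ precisely when $e=e'$, so $\varepsilon_a$ is injective. Its image $Y$ is isomorphic to $E$ over $\Lambda$, and $a\in A(Y)$. This provides $a_0\in A(E)$ with $\varepsilon_{a_0}=\id$.

By the Yoneda lemma, $a_0$ defines a natural transformation $\Map_{/\Lambda}(E,-)\to A$. On families of sets it is a section of the injection $\varepsilon$, hence bijective. Both functors preserve realizations, so it is an equivalence.
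\end{proof}

\section{Analytic Functors}\label{sec:fun}

\subsection{The Recognition Theorem}

\begin{thm}\label{thm:recog}
Let $F\colon\cS_{/I}\to\cS_{/J}$ preserve realizations. Then $F$ is analytic in each of the following cases:
\begin{enumerate}[(i)]
\item $F$ preserves filtered colimits, and $\cK$-limits for some $\cK$ that is not cohomologically finite.
\item $F$ preserves cofiltered limits.
\item There is no measurable cardinal, and $F$ preserves $\cK$-limits for some $\cK$ that is not cohomologically finite and has $\cd_k\cK\geq1$ for two prime fields $k$.
\end{enumerate}
\end{thm}

To reduce this to the previous sections, we take fibres and then replace $I$ by a set.

\begin{defn}\label{defn:fibre}
For $X\in\cS_{/I}$ and a point $a$ of the underlying space of $F(X)$, define
\[ F_a\colon\cS_{/X}\to\cS,\qquad F_a(Y)=F(Y)\times_{F(X)}\{a\}. \]
\end{defn}

The functor $F_a$ preserves the terminal object. By (F1) and universality of colimits, it preserves colimits and weakly contractible limits of every shape that $F$ does.

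\begin{proof}[Proof of Theorem~\ref{thm:recog}]
In case (ii) take $\cK=\NN^{\op}$. Let $\Lambda$ be a set over $I$ and $a\in F(\Lambda)$. The functor $A=F_a$ satisfies hypothesis (b) of Theorem~\ref{thm:prod} in case (i), by Proposition~\ref{prop:field}. It satisfies hypothesis (a) in the other two cases. By Proposition~\ref{prop:corep}, $F_a$ is corepresented by a finite set $E_a$ over $\Lambda$. As $a$ is arbitrary, $F$ preserves every pullback square that lies in $\cS_{/\Lambda}$.

Choose a simplicial set $\Lambda_\bullet$ with realization $I$. Each $X\in\cS_{/I}$ is the realization of $X\times_I\Lambda_\bullet$. Hence $F(X)\to F(I)$ is the realization of
\[ F(X\times_I\Lambda_\bullet)\to F(\Lambda_\bullet). \]
By the previous paragraph, this is a cartesian transformation of simplicial spaces. Descent \cite[Theorem 6.1.3.9]{HTT} gives a natural equivalence
\[ F(X\times_I\Lambda_0)\simeq F(X)\times_{F(I)}F(\Lambda_0). \]
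The map $F(\Lambda_0)\to F(I)$ is surjective on components, so each $b\in F(I)$ lifts to some $a\in F(\Lambda_0)$. Taking fibres, we get
\[ F_b(X)\simeq F_a(X\times_I\Lambda_0)\simeq\Map_{/I}(E_a,X). \]
Thus every $F_b$ preserves limits and sifted colimits, and so does the induced functor $\cS_{/I}\to\cS_{/F(I)}$. By (F1), $F$ is analytic.
\end{proof}

\subsection{Eventually Constant Sequences}

We now show that no cohomologically finite shape is enough. A single functor serves as a counterexample for all of them.

\begin{propn}\label{prop:seq}
Let $G(X)=\colim_nX^{n+1}$, where the transition maps repeat the last coordinate. Then $G\colon\cS\to\cS$ preserves sifted colimits, and it preserves $\cK$-limits whenever $\cK$ is cohomologically finite. It is not analytic.
\end{propn}

The proof needs a non-abelian consequence of cohomological finiteness.

\begin{lemma}\label{lem:vanish}
Let $\cK$ be cohomologically finite. Let $Y_0\to Y_1\to\cdots$ be a sequence of $\cK$-diagrams of pointed spaces whose colimit is objectwise contractible. Then $\colim_n\lim_\cK Y_n$ is contractible.
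\end{lemma}

\begin{proof}
The functors $H^r(\cK;-)$ preserve sequential colimits, by the five lemma applied to the long exact sequence of $0\to\bigoplus M_n\to\bigoplus M_n\to\colim M_n\to0$. We first show that for every $r\geq0$,
\begin{equation}\label{eq:obstr}
\colim_n\pi_0\lim_\cK B^r\pi_rY_n=*,
\end{equation}
where $B^0\pi_0Y_n=\pi_0Y_n$ and $B^1\pi_1Y_n$ is the classifying space. For $r\geq2$ this is $\colim_nH^r(\cK;\pi_rY_n)=0$. For $r=0$, let $\sigma\in\lim_\cK\pi_0Y_n$. The difference of $\sigma$ and the base point lies in $H^0(\cK;\ZZ[\pi_0Y_n])$ and vanishes in the colimit, hence at a finite stage.

For $r=1$, let $\sigma\in\lim_\cK B\pi_1Y_{n_0}$. For $n\geq n_0$ let $P_n$ be the fibre product of $\sigma$ and the base point over $B\pi_1Y_n$. These are diagrams of non-empty sets with $\colim_nP_n=*$, and we must show that $\lim_\cK P_n\neq\emptyset$ for some $n$.

The kernels of the surjections $\ZZ[P_n]\to\ZZ$ have colimit zero, so the obstruction in $H^1$ to splitting them vanishes for large $n$. This gives $\mu\in H^0(\cK;\ZZ[P_n])$ with augmentation $1$. Let $\delta$ be the diagonal of $P_n$. The class
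\[ \mu\otimes\mu-\delta_*\mu\in H^0(\cK;\ZZ[P_n\times P_n]) \]
vanishes in the colimit, so after increasing $n$ it is zero. At each object of $\cK$, the element $\mu=\sum a_xx$ then satisfies $\sum a_x=1$ and $a_xa_y=0$ for $x\neq y$. So $\mu$ is a compatible choice of points of $P_n$. This proves \eqref{eq:obstr}.

Now let $\sigma\in\lim_\cK Y_n$. Use \eqref{eq:obstr} and the fibre sequences
\[ \tau_{\geq r+1}Y_n\to\tau_{\geq r}Y_n\to B^r\pi_rY_n \]
of connective covers. After increasing $n$ finitely many times, we can lift $\sigma$ to $\lim_\cK\tau_{\geq d+2}Y_n$, where $d=\cd\cK$. This space is connected by Lemma~\ref{lem:loss}. Hence $\colim_n\pi_0\lim_\cK Y_n=*$. The same argument for $\Omega^iY_n$ handles $\pi_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seq}]
As a colimit of finite powers, $G$ preserves sifted colimits. An analytic endofunctor of $\cS$ that preserves the point is a finite power \cite[Theorem 2.2.3, Proposition 3.1.9]{GHK}. Since $G(*)\simeq*$ and $G(2)$ is infinite, $G$ is not analytic.

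Let $X$ be a $\cK$-diagram of spaces. Using the last coordinate, $G(\lim X)\to\lim G(X)$ is a map over $\lim X$, so we may compare the fibres over a point of $\lim X$. Such a point makes $X$ a pointed diagram. Let $Y_n$ be the weak product of copies of $X$ indexed by the integers $\geq n$. The map on fibres is $\colim_n\lim_\cK X^n\to\lim_\cK Y_0$. The fibre sequences $X^n\to Y_0\to Y_n$ give a fibre sequence
\[ \colim_n\lim_\cK X^n\to\lim_\cK Y_0\to\colim_n\lim_\cK Y_n. \]
The colimit of the $Y_n$ along the projections is objectwise contractible, so the last term is contractible by Lemma~\ref{lem:vanish}.
\end{proof}

\subsection{Ultrapowers}

\begin{propn}\label{prop:ultra}
Let $\mathcal{U}$ be a non-principal countably complete ultrafilter on a set $\Gamma$. The ultrapower $\Pi(X)=\colim_{\Gamma'\in\mathcal{U}^{\op}}X^{\Gamma'}$ is an endofunctor of $\cS$ that preserves realizations, totalizations and sequential limits. It is not analytic.
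\end{propn}

\begin{proof}
The poset $\mathcal{U}^{\op}$ is $\aleph_1$-filtered, so $\Pi$ preserves limits over countable categories \cite[Proposition 5.3.3.3]{HTT}. The class of the identity in $\Pi(\Gamma)$ does not come from a finite subset of $\Gamma$. So $\Pi$ does not preserve filtered colimits, and is not analytic.

For a simplicial set $X_\bullet$, consider the comparison map $|\Pi X_\bullet|\to\Pi|X_\bullet|$. It is an equivalence if $X_\bullet$ is a Kan complex, since realization commutes with products of Kan complexes and with colimits. On sets, $\Pi$ preserves finite limits and, by countable completeness, sequential colimits. It therefore commutes with Kan's fibrant replacement $X_\bullet\to\mathrm{Ex}^\infty X_\bullet$, and takes this map to a weak equivalence. So the comparison map is an equivalence for every simplicial set.

Any simplicial space has the form $[j]\mapsto|X_{j,\bullet}|$ for a bisimplicial set $X_{\bullet,\bullet}$, and its realization is that of the diagonal. Applying the previous paragraph to each $X_{j,\bullet}$ and to the diagonal shows that $\Pi$ preserves this realization.
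\end{proof}

\section{Cartesian Monads and $\infty$-Operads}\label{sec:mnd}

\subsection{Cartesian Monads versus Dendroidal Segal Spaces}

Let $\CMnd$ be the $\infty$-category of cartesian monads on slices of $\cS$. It is defined as $\AnMnd$ is in \cite[\S5.1]{GHK}, but with no condition on the endofunctors. Thus a morphism from $T$ on $\cS_{/I}$ to $T'$ on $\cS_{/I'}$ consists of a map $f\colon I\to I'$ and a lax morphism of monads whose underlying transformation $Tf^*\to f^*T'$ is cartesian. We have full subcategories $\bbO\subseteq\AnMnd\subseteq\CMnd$, and we again write $N$ for the restricted Yoneda functor.

The following construction turns our counterexamples into monads.

\begin{lemma}\label{lem:TG}
For every functor $G\colon\cS\to\cS$ there is a cartesian monad on $\cS_{/2}\simeq\cS\times\cS$ with endofunctor
\[ T_G(X,Y)=(X,\,Y\amalg G(X)). \]
It preserves colimits, or weakly contractible limits, of a given shape if and only if $G$ does.
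\end{lemma}

\begin{proof}
The forgetful functor from the $\infty$-category of triples $(X,Y,G(X)\to Y)$ to $\cS\times\cS$ has a left adjoint. It takes $(X,Y)$ to $(X,Y\amalg G(X))$, equipped with the inclusion of $G(X)$. Let $T_G$ be the associated monad. In the second component, its unit is a coproduct inclusion and its multiplication folds two copies of $G(X)$. Both are cartesian, as coproducts in $\cS$ are disjoint and universal.

Coproducts commute with colimits, and with weakly contractible limits \cite[Lemma 2.2.8]{GHK}. This gives one direction of the last claim. For the other, $G(X)$ is the second component of $T_G(X,\emptyset)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\bK$ be a class of small weakly contractible $\infty$-categories. Let $\CMnd_\bK\subseteq\CMnd$ be the full subcategory of monads that preserve sifted colimits and $\cK$-limits for all $\cK\in\bK$. The following are equivalent:
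\begin{enumerate}[(i)]
\item Some member of $\bK$ is not cohomologically finite.
\item Every functor $\cS_{/I}\to\cS_{/J}$ that preserves sifted colimits and $\bK$-limits is analytic.
\item $N$ gives an equivalence $\CMnd_\bK\simeq\PSeg(\bbO)$.
\end{enumerate}
In particular, these conditions hold for $\bK=\{\simp\}$ and for $\bK=\{\NN^{\op}\}$.
\end{thm}

\begin{proof}
We have $\AnMnd\subseteq\CMnd_\bK$. By \eqref{eq:GHK}, statement (iii) says exactly that this inclusion is an equality. So (ii) implies (iii), and (i) implies (ii) by Theorem~\ref{thm:recog}(i).

If (i) fails, let $G$ be the functor of Proposition~\ref{prop:seq}. By Lemma~\ref{lem:TG}, the monad $T_G$ lies in $\CMnd_\bK$ and is not analytic, so (iii) fails. The last sentence follows from Examples~\ref{ex:shapes}.
\end{proof}

\begin{thm}\label{thm:measurable}
The following are equivalent:
\begin{enumerate}[(i)]
\item There is no measurable cardinal.
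\item Every functor $\cS_{/I}\to\cS_{/J}$ that preserves realizations and totalizations is analytic.
\item $N$ gives an equivalence from the full subcategory of $\CMnd$ on the monads that preserve realizations and totalizations to $\PSeg(\bbO)$.
\end{enumerate}
The same is true with sequential limits in place of totalizations. With cofiltered limits in their place, (ii) and (iii) hold unconditionally.
\end{thm}

\begin{proof}
By Examples~\ref{ex:shapes}, Theorem~\ref{thm:recog}(iii) applies to $\simp$ and to $\NN^{\op}$. So (i) implies (ii), and (ii) implies (iii) by \eqref{eq:GHK}. If there is a measurable cardinal, then the monad $T_\Pi$ obtained from Proposition~\ref{prop:ultra} contradicts (iii). The last claim follows from Theorem~\ref{thm:recog}(ii) and \eqref{eq:GHK}.
\end{proof}

\begin{remark}
Realizations cannot be omitted from either theorem. The functor $G=\Map(S^1,-)$ preserves filtered colimits and all limits, but it is not a finite power, so $T_G$ is not analytic.

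We leave open whether, in the absence of measurable cardinals, filtered colimits can also be omitted for shapes with higher cohomology in only one characteristic, such as $(BC_p)^\triangleright$.
\end{remark}

\subsection{One-Object $\infty$-Operads}

By Lemma~\ref{lem:TG}, a cartesian monad with two colours can contain an arbitrary functor. With a single colour, the multiplication forces many pullbacks to be preserved.

\begin{thm}\label{thm:one}
Let $T$ be a cartesian monad on $\cS$ that preserves sifted colimits. Then $T$ is analytic if and only if both of the following hold:
\begin{enumerate}[(a)]
\item For every finite set $X$, the fibres of $T(X)\to T(*)$ are finite sets.
\item $T$ preserves the pullback $\emptyset=\{0\}\times_{2}\{1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $B=T(*)$, and for $b\in B$ let $T_b\colon\cS\to\cS$ be as in Definition~\ref{defn:fibre}. If $T$ is analytic, then each $T_b$ is a finite power, so (a) and (b) hold.

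Conversely, assume (a) and (b). We first show that each $T_b$ preserves binary products of non-empty finite sets. Let $u\in B$ be the unit. Since the unit transformation $\eta$ is cartesian, $T_b\simeq\id$ for $b$ in the component of $u$. If $T_t(X)$ is a point for all other $t$ and all non-empty finite sets $X$, there is nothing more to show. So suppose that $t$ lies outside the component of $u$, and that $T_t(X)$ has at least two elements for some non-empty finite set $X$.

Pick $x_0\colon*\to X$, put $y_0=T(x_0)(t)$, and choose $y\neq y_0$ in $T_t(X)$. The map $T(x_0)$ is a section of the covering $T(X)\to B$, so $y$ and $y_0$ lie in different components of $T(X)$. Let $L$ be a non-empty finite set, and let $\iota_l\colon X\to L\times X$ be the inclusions. Let $\rho_l\colon L\times X\to X$ be the identity on the $l$-th copy and constant at $x_0$ elsewhere. Then $T(\rho_l\iota_{l'})(y)$ is $y$ if $l=l'$, and $y_0$ otherwise. So $l\mapsto T(\iota_l)(y)$ is a map $L\to T(L\times X)$ that lies over $t$ and is injective on components.

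Similarly, the points $\eta_B(t)$ and $T(\eta_*)(t)$ of $T(B)$ are both taken to $t$ by the multiplication $\mu$. They lie in different components, since applying $T$ to $B\to*$ sends them to $u$ and $t$ respectively. It follows that the cospan $L\to*\leftarrow2$ is a retract of the cospan
\[ T(L\times X)\longrightarrow B\xleftarrow{\ \mu\ }T(B). \]
The pullback of the latter is a naturality square of $\mu$. The functor $T$ preserves it: the transformation $T\mu$ is cartesian because $\mu$ and $\mu\circ T\mu\simeq\mu\circ\mu T$ are. Passing to the retract gives $T_b(L\times2)\cong T_b(L)\times T_b(2)$ for all $b$. By induction $T_b(2^n)\cong T_b(2)^n$. Every non-empty finite set is a retract of some $2^n$, so $T_b$ preserves products of such sets.

The sets $2^n$ and the maps between them form the Lawvere theory of Boolean algebras. So the restriction of $T_b$ to non-empty finite sets is determined by the finite Boolean algebra $T_b(2)$. It is therefore isomorphic to $\Map(E,-)$, where $E$ is the set of atoms. This isomorphism is induced by an element of $T_b(E)$; when $E$ is empty, (b) shows that $T_b(E)$ is a point. The resulting transformation $\Map(E,-)\to T_b$ is an equivalence on non-empty finite sets, and on $\emptyset$ by (b). Finite sets generate $\cS$ under sifted colimits, so it is an equivalence. Hence $T$ is analytic.
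\end{proof}

\end{document}
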